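# Full Reflection with saturated canonical filters at a measurable cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** From the hypothesis of the Jech–Witzany theorem, a repeat point, we force Full Reflection up to and including a measurable cardinal while making the club filter saturated on every canonical stationary set of regular cardinals. This answers Question 3 of Jech and Witzany positively, contrary to their conjecture. The hypothesis is optimal. We obtain the same conclusion at strong and supercompact cardinals.

## 1. Introduction

Let $\lambda$ be regular and uncountable. Write Reg for the set of infinite regular cardinals below $\lambda$, and Sing for its complement. For $S\subseteq\lambda$, let $\mathrm{Tr}(S)$ be the set of $\alpha<\lambda$ of uncountable cofinality in which $S\cap\alpha$ is stationary.

For stationary $S,T$, put $S<T$ if $T\setminus \mathrm{Tr}(S)$ is nonstationary. This relation is well founded [J]. The *order* $o(S)$ is $-1$ if $S\cap\mathrm{Sing}$ is stationary. Otherwise it is the rank of $S\cap\mathrm{Reg}$ among the stationary subsets of Reg. *Full Reflection* at $\lambda$ says that $o(S)<o(T)$ implies $S<T$, for all stationary $S\subseteq\lambda$ and $T\subseteq\mathrm{Reg}$.

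A stationary set is *canonical of order* $\delta$ if all its stationary subsets have order $\delta$ and it has stationary intersection with every stationary set of order $\delta$.

**Definition.** $\mathrm{SFR}(\lambda)$, *Saturated Full Reflection*, says that Full Reflection holds at $\lambda$ and that, for every $\delta\ge0$ which is the order of a stationary set, there is a canonical set $E_\delta$ of order $\delta$ and $\mathrm{NS}_\lambda{\restriction}E_\delta$ is $\lambda^+$-saturated.

A cardinal $\kappa$ *has a repeat point* if there are a coherent sequence of normal measures $\langle U^\nu_\delta:\nu\le\kappa,\ \delta<o^{\mathcal U}(\nu)\rangle$ and $\theta<o^{\mathcal U}(\kappa)$ with $U^\kappa_\theta\subseteq\bigcup_{\delta<\theta}U^\kappa_\delta$.

### Previous results

- Jech and Woodin [JWo] proved, for $\alpha<\kappa^+$, that an $\alpha$-Mahlo $\kappa$ with $\mathrm{NS}_\kappa{\restriction}\mathrm{Reg}$ saturated is equiconsistent with a measurable cardinal of order $\alpha$.
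- Jech and Shelah [JS] determined the strength of Full Reflection at $n$-Mahlo cardinals.
- Jech and Witzany [JWi] forced Full Reflection at all $\lambda\le\kappa$, with $\kappa$ measurable, from GCH and a repeat point.
- Gitik and Witzany [GW] reduced that hypothesis to one measurable cardinal. They also treated strong and supercompact cardinals.

Jech and Witzany observed that their filters are not saturated. Their Question 3 asks whether $\mathrm{SFR}(\kappa)$ is consistent with $\kappa$ measurable, and they conjectured that it is not. The theorem of [GW] does not give saturation, and Theorem B below shows that one measurable cardinal cannot give it.

### New results

**Theorem A.** Assume GCH and let $\kappa$ have a repeat point. There is a forcing extension, preserving cofinalities and GCH, in which $\kappa$ is measurable and $\mathrm{SFR}(\lambda)$ holds for every regular uncountable $\lambda\le\kappa$.

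**Theorem B.** The following are equiconsistent over ZFC.

1. GCH holds and some cardinal has a repeat point.
2. Some measurable $\kappa$ satisfies $\mathrm{SFR}(\kappa)$.
3. For some measurable $\kappa$, the ideal $\mathrm{NS}_\kappa{\restriction}\mathrm{Reg}$ is precipitous.

**Theorem C.** Assume GCH, and let $\kappa$ be strong (respectively, supercompact) with no inaccessible above it. There is a forcing extension, preserving cofinalities and GCH, in which $\kappa$ is strong (respectively, supercompact) and $\mathrm{SFR}(\lambda)$ holds for every regular uncountable $\lambda$.

The lower bound in Theorem B is a standard core model argument, anticipated in [JWi, §5]. The new part is the forcing. At a measurable cardinal, saturation cannot be extended to the canonical set Sing of order $-1$ [GS], nor to all of Reg [BTW].

### Method

As in [JWo] and [JWi], we shoot clubs at $\lambda$. We lift an ultrapower embedding by reading our generic off the generic that the ultrapower adds at $\lambda$. Reflection needs many such readings, while saturation needs a chain condition on them.

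We let a group of translations act on the club shooting, and we generically specify the readings modulo changes of size $<\lambda$. Small changes suffice for reflection (Lemmas 5.2 and 5.4). A sealing argument, modelled on Kunen's homogeneous Suslin tree [K], gives the chain condition (Lemma 4.3).

Standard facts about Easton iterations and lifting embeddings are used as in [C]. "$\mu$-directed closed" refers to directed sets of size $<\mu$. Until §7, $V$ satisfies GCH.

## 2. Systems of ultrafilters

An *ultrafilter on $\lambda$* means a nonprincipal $\lambda$-complete ultrafilter on an uncountable cardinal $\lambda$. Its ultrapower embedding is $j_U:V\to M_U$.

A *system* (compare the closed systems of [W]) is a sequence $\mathcal S=\langle\mathcal S(\lambda):\lambda\le\kappa\rangle$ such that $\mathcal S(\lambda)$ is a set of at most $\lambda^+$ ultrafilters on $\lambda$, and
$$\mathcal S_U:=j_U(\mathcal S{\restriction}\lambda)(\lambda)\subseteq\mathcal S(\lambda)\qquad\text{for all }U\in\mathcal S(\lambda).$$

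Write $U'\prec U$ if $U'\in\mathcal S_U$. Since $M_U$ is closed under $\lambda$-sequences, its ultrapower embedding by such a $U'$ is $j_{U'}{\restriction}M_U$. Hence $j_{U'}(\lambda)<j_U(\lambda)$ and, by elementarity, $\mathcal S_{U'}\subseteq\mathcal S_U$. So $\prec$ is a well-founded partial order.

An embedding $j:V\to M$ with critical point $\kappa$ and ${}^\kappa M\subseteq M$ *repeats* $\mathcal S$ if $j(\mathcal S{\restriction}\kappa)(\kappa)=\mathcal S(\kappa)$ and the following holds.

**(R)** If $\vec U$ is a sequence of length $\le\kappa$ from $\mathcal S(\kappa)$, $Z\subseteq V_\kappa$, and $(\kappa,\vec U)\in j(Z)$, then $(\kappa,\vec U)\in j_U(Z)$ for some $U\in\mathcal S(\kappa)$.

**Lemma 2.1.** If $\kappa$ has a repeat point, then some system is repeated by the ultrapower embedding of a normal measure on $\kappa$.

*Proof.* Let $\theta_\lambda$ be the least repeat point at $\lambda$, or $o^{\mathcal U}(\lambda)$ if there is none. Put $\mathcal S(\lambda)=\{U^\lambda_\delta:\delta<\theta_\lambda\}$. For $\delta<\theta_\lambda$, choose $D^\lambda_\delta\in U^\lambda_\delta$ belonging to no earlier measure. These sets are distinct, so $|\theta_\lambda|\le\lambda^+$. By coherence, $\mathcal S$ is a system, and the embedding $j$ given by $U^\kappa_{\theta_\kappa}$ satisfies $j(\mathcal S{\restriction}\kappa)(\kappa)=\mathcal S(\kappa)$.

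Let $\vec U=\langle U^\kappa_{\delta_\xi}:\xi<\eta\rangle$ and $Z$ be as in (R). Let $Y$ be the set of $\nu<\kappa$ such that, for each $\xi<\min(\eta,\nu)$, there is a first measure $v(\xi)$ on the sequence at $\nu$ containing $D^\kappa_{\delta_\xi}\cap\nu$, and $(\nu,v)\in Z$. For $\delta\le\theta_\kappa$, coherence gives
$$Y\in U^\kappa_\delta\iff \text{every }\delta_\xi<\delta\ \text{ and }\ (\kappa,\vec U)\in j_{U^\kappa_\delta}(Z).$$
This holds for $\delta=\theta_\kappa$, and therefore for some smaller $\delta$. ∎

**Lemma 2.2.** Let $\kappa$ be inaccessible. There is a sequence $\mathcal S{\restriction}\kappa$ with the following property. If $j:V\to M$ has critical point $\kappa$, ${}^\kappa M\subseteq M$ and $V_{\kappa+2}\subseteq M$, then setting $\mathcal S(\kappa)=j(\mathcal S{\restriction}\kappa)(\kappa)$ gives a system which $j$ repeats.

*Proof.* Recursively choose sets $\mathcal S(\lambda)$ of at most $\lambda^+$ ultrafilters on $\lambda$ such that:

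- $\mathcal S_U\subseteq\mathcal S(\lambda)$ for all $U\in\mathcal S(\lambda)$;
- for $\vec U\in{}^{\le\lambda}\mathcal S(\lambda)$ and $Z\subseteq V_\lambda$, if some ultrafilter $U$ on $\lambda$ has $(\lambda,\vec U)\in j_U(Z)$, then some $U\in\mathcal S(\lambda)$ does.

By GCH this is achieved by closing off in $\lambda^+$ steps. Given $j$, the set $\mathcal S(\kappa)$ has these properties in $M$, and hence in $V$.

Suppose $(\kappa,\vec U)\in j(Z)$. Put $D=\{Y\subseteq V_\kappa:(\kappa,\vec U)\in j(Y)\}$, and let $k:M_D\to M$ be the factor map. Its range contains $\kappa$ and $\vec U$. So $k$ fixes every ordinal $\le\kappa$ and every subset of $\kappa$. As $P(\kappa)\subseteq M_D$, it follows that $k^{-1}(\vec U)=\vec U$. Thus $(\kappa,\vec U)\in j_D(Z)$. Since $D$ is isomorphic to an ultrafilter on $\kappa$, (R) follows. ∎

## 3. Club shooting with translations

In this section we work in any model where $\lambda$ is inaccessible and $2^\lambda=\lambda^+$. *Small* means of size $<\lambda$. For functions with the same domain, $x=^*y$ means that they differ on a small set. Let $\Gamma$ be the group of finite subsets of $\lambda$ under symmetric difference, written additively. Thus $|\Gamma|=\lambda$ and $x+x=0$.

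The following notions are defined simultaneously by recursion on rank.

- A *block* is a pair $b=(B_b,N_b)$, where $B_b$ is a base and $N_b\subseteq\mathrm{Reg}\times Q(B_b)$.
- A *base* is a set $B$ of at most $\lambda$ blocks such that $B_b\subseteq B$ for all $b\in B$.
- A *coordinate* is a pair $(b,s)$, where $b$ is a block and $s:B_b\cup\{b\}\to\Gamma$.
- A *precondition* is a function from a small set of coordinates to nonempty closed bounded subsets of $\lambda$. Put $q'\le q$ if $q'(i)$ is defined and end-extends $q(i)$ for every $i\in\operatorname{dom}q$. Two preconditions *clash* if, at some common coordinate, neither value end-extends the other.
- If $B$ is a base and $x:B\to\Gamma$, put $x\cdot(b,s)=(b,s+x{\restriction}\operatorname{dom}s)$ for $b\in B$. This involution acts on preconditions by moving coordinates, and hence on sets of preconditions and on names.
- For $i=(b,s)$, put $N_i=\{(\nu,s\cdot p):(\nu,p)\in N_b\}$. A precondition $q$ is a *condition* if it clashes with $p$ whenever $i\in\operatorname{dom}q$, $\nu\in q(i)$ and $(\nu,p)\in N_i$.
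- For $x:B\to\Gamma$, put $I(x)=\{(b,s):b\in B,\ s=^*x{\restriction}\operatorname{dom}s\}$. Let $Q(x)$ be the set of conditions with domain contained in $I(x)$. Let $Q(B)=Q(0_B)$, where $0_B$ is the zero function on $B$.

Let $\mathbb Q\subseteq H(\lambda^+)$ be the poset of all conditions. The sets $I(x)$ and $Q(x)$ have size at most $\lambda$. Since $N_{x\cdot i}=x\cdot N_i$, translation by $x$ is an isomorphism from $Q(y)$ onto $Q(x+y)$.

A *frame* $X$ is an $=^*$-class of functions from a base, called $\operatorname{dom}X$, into $\Gamma$. We write $I(X)$ and $Q(X)$ for the common values of $I(x)$ and $Q(x)$, $x\in X$. A frame $X'$ *extends* $X$ if $X'{\restriction}\operatorname{dom}X=X$. In that case every member of $X$ extends to a member of $X'$.

A set $I$ of coordinates is *closed* if it is a union of sets $I(x)$. Let $\mathbb Q_I$ be the set of conditions with domain in $I$. For a base $B$, $q{\restriction}B$ is the restriction of $q$ to the coordinates whose block lies in $B$. Names for subsets of $\lambda$ are always sets of pairs $(\nu,p)$ with $\nu<\lambda$ and $p$ a condition.

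For an infinite cardinal $\mu<\lambda$, call $q$ *$\mu$-high* if $\max q(i)\ge\mu$ for all $i\in\operatorname{dom}q$.

**Lemma 3.1.** Let $I\subseteq J$ be closed.

(a) Conditions $q,q'$ which do not clash have a greatest lower bound $q\wedge q'$, their coordinatewise union. The poset $\mathbb Q_I$ is a regular subposet of $\mathbb Q_J$, with restriction as projection.

(b) $\mathbb Q_J$ is $\lambda^+$-Knaster.

(c) The $\mu$-high conditions are dense, and any directed set of at most $\mu$ of them has a greatest lower bound. So $\mathbb Q_J$ adds no sequences of length $<\lambda$.

(d) If $H\subseteq\mathbb Q_J$ is generic and $i\in J$, then $C_i=\bigcup_{q\in H}q(i)$ is a club disjoint from $N_i^H$.

(e) Every stationary $S\subseteq\mathrm{Sing}$ in the extension by $H\cap\mathbb Q_I$ remains stationary in the extension by $H$.

*Proof.* Clashing persists under extension. Also, if $i\in I$ and $(\nu,p)\in N_i$, then $\operatorname{dom}p\subseteq I$. These facts give (a), and the $\Delta$-system lemma gives (b).

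Only regular cardinals are constrained, so we may append a large successor ordinal at any coordinate. For a directed set as in (c), take the closure of the union at each coordinate. A newly added supremum exceeds $\mu$ and has cofinality at most $\mu$, so it is singular. This gives (c) and (d).

For (e), work in the smaller extension. Let $q$ force, in the quotient, that $\dot C$ is a club. Take a continuous chain $\langle\mathfrak M_\xi:\xi<\lambda\rangle$ of small elementary submodels of a large $H(\chi)$, containing the parameters, with ${}^{\le\xi}\mathfrak M_\xi\subseteq\mathfrak M_{\xi+1}$. Choose a limit $\nu\in S$ with $\mathfrak M_\nu\cap\lambda=\nu$, and let $\mu=\operatorname{cf}\nu<\nu$. Then $\mathfrak M_\nu$ is closed under sequences of length $<\mu$.

Build a descending $\mu$-sequence of $\mu$-high quotient conditions below $q$, each in $\mathfrak M_\nu$, which force cofinally many points of $\nu$ into $\dot C$. At limits, including $\mu$, use the greatest lower bound from (c). Its restriction to $I$ lies in $H$ by genericity, so it belongs to the quotient. The final bound forces $\nu\in\dot C$. ∎

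## 4. The iteration

Fix a system $\mathcal S$ with $\kappa$ Mahlo. We define an Easton support iteration $P_{\kappa+1}$ which is trivial except at Mahlo cardinals.

At a Mahlo $\lambda$, let $G\subseteq P_\lambda$ be generic and put $W=V[G]$. We will define in $W$ a poset $A_\lambda$, each of whose conditions $a$ carries a frame $X^a_*$. Stronger conditions carry extensions of this frame. We verify inductively:

**(I)** $A_\lambda\in H(\lambda^{++})$, it is $\lambda$-directed closed, and it adds no $\lambda$-sequences.

A generic $g\subseteq A_\lambda$ determines $I^g=\bigcup_{a\in g}I(X^a_*)$ and $Q^g=\mathbb Q_{I^g}$. Stage $\lambda$ is $A_\lambda*\dot Q^g$, represented by its dense subset $\{(a,q):q\in Q(X^a_*)\}$.

By (I) at earlier stages, $P_\lambda\subseteq V_\lambda$ is $\lambda$-c.c., so §3 applies in $W$. Call a condition in a tail of the iteration $\mu$-high if all its $q$-components are forced to be $\mu$-high. If every nontrivial stage of the tail is above $\mu$, these conditions form a dense $\mu^+$-directed closed set.

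### Promises

Let $U\in\mathcal S(\lambda)$ and $j=j_U$. By elementarity, in $M_U[G]$ we can factor
$$j(P_\lambda)/G=A^U*\dot Q^U*\dot R^U,$$
where the first two factors form stage $\lambda$. Given a generic $G^*=G*g'*H'*G'$, the embedding lifts to $j:W\to M_U[G^*]$. For a frame $X$ with $I(X)\subseteq I^{g'}$, put
$$m(X)=\{(j(i),\,C_i\cup\{\lambda\}):i\in I(X)\},$$
where the clubs $C_i$ come from $H'$.

This belongs to $M_U[G^*]$, because $j{\restriction}I(X)$ can be computed from $e$ and $j(e)$ for an enumeration $e$ of $I(X)$ of length $\le\lambda$. It is a $\lambda$-high precondition at $j(\lambda)$, and it lies below $j(q)$ for every $q\in H'\cap Q(X)$. It need not be a condition.

Let $\mathbb T^U$ be the $\lambda$-high part of $R^U*j(\mathbb Q)$. It is dense and $\lambda^+$-directed closed in $M_U[G][g'][H']$. A *promise for $X$* is a pair $(t,\dot m)\in\mathbb T^U$ such that
$$t\Vdash \dot m\in j(Q(X))\ \text{ and }\ \dot m\le m(X).$$
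Forcing below a promise for $X$ lifts $j$ to $W[H'\cap Q(X)]$.

Names for members of $\mathbb T^U$ are taken from $j_U(H(\lambda^+)^V)[G]$. This loses nothing up to equivalence, and this set has size $\lambda^+$ in $W$.

### Conditions

Put $\mathcal S_\infty=\mathcal S(\lambda)$ and $A^\infty=A_\lambda$. Let $\tau\in\mathcal S(\lambda)\cup\{\infty\}$. The members of $A^\tau$ are the objects
$$a=\big(d,\ \langle X_U:U\in d\cup\{*\}\rangle,\ \langle w_U:U\in d\rangle\big)$$
satisfying (C1)–(C4) below. We add a superscript $a$ when needed.

**(C1)** $d\subseteq\mathcal S_\tau$ is a $\prec$-chain of size at most $\lambda$. Its members are the *levels* of $a$. We place $*$ above all levels, and write $U^+$ for the successor of $U$ in $d\cup\{*\}$.

**(C2)** Each $X_U$ is a frame, with domain $B_U$. If $U$ is below $U'$, then $B_U\supseteq B_{U'}$. No agreement between these frames is required.

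For $U\in d$, let $a{\restriction}U$ consist of the data at the levels below $U$, with $X_U$ as its top frame.

**(C3)** For $U\in d$, we have $a{\restriction}U\in A^U$, and $w_U$ is an $A^U*\dot Q^U$-name which $(a{\restriction}U,1)$ forces to be a promise for $X_U{\restriction}B_{U^+}$.

**(C4)** If $U\in\mathcal S_\tau$ and $a\in A^U$, then $(a,1,1)$ forces in $j_U(P_\lambda)/G$ that $m(X_*)$ is a condition.

Put $a'\le a$ if $d^{a'}\supseteq d^a$, $X^{a'}_U$ extends $X^a_U$ for all $U\in d^a\cup\{*\}$, and $(a'{\restriction}U,1)\Vdash w^{a'}_U\le w^a_U$ for all $U\in d^a$. This order does not depend on $\tau$.

For $\tau=\infty$, these clauses define $A_\lambda$. For $\tau=U$, they correctly describe in $W$ the poset $A^U$ already given by elementarity. Indeed, $A^U$ has this definition in $M_U[G]$, which is closed under $\lambda$-sequences in $W$. That model has the same blocks and frames as $W$. For $U'\prec U$, it computes the same map $j_{U'}{\restriction}H(\lambda^+)^V$ and the same structure $j_{U'}(H(\lambda^+)^V)[G]$, in which the forcing statements about $U'$ are evaluated.

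We work in $W$ and treat all $\tau$ together. By convention $a{\restriction}*=a$, $A^*=A^\tau$ and $\mathcal S_*=\mathcal S_\tau$. Since $\prec$ is transitive,
$$a\in A^\tau,\quad U\in\mathcal S_\tau,\quad d^a\subseteq\mathcal S_U\quad\Longrightarrow\quad a\in A^U.\tag{1}$$

**Lemma 4.1.** Let $a\in A^\tau$.

(a) Let $U\in d^a$ and $c\le a{\restriction}U$ in $A^U$. Suppose $(c,1)$ forces that $w\le w^a_U$ is a promise for $X^a_U{\restriction}B^a_{U^+}$. Replacing $a{\restriction}U$ by $c$ and $w^a_U$ by $w$ gives a condition $a'\le a$.

(b) Let $U\in\mathcal S_\tau$ with $d^a\subseteq\mathcal S_U$. There is $a'\le a$ with $U\in d^{a'}$ and $a'{\restriction}U=a$, in which $w^{a'}_U$ names $(1,m(X^a_*))$.

*Proof.* In both cases we keep the top frame. Then (C4) is automatic: if $a'\in A^{U'}$, then $a\in A^{U'}$ by (1), and $a'$ forces whatever $a$ forces.

For (a), use induction on $\tau$. Only (C3) at levels $U'$ above $U$ needs checking. There $a'{\restriction}U'$ arises from $a{\restriction}U'$ by the same replacement, so it is a stronger condition of $A^{U'}$.

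For (b), add $U$ as the last level, with $X_U=X^a_*$. Clause (C3) at $U$ follows from (1) and from (C4) for $a$. ∎

**Lemma 4.2.** Let $D\subseteq A^\tau$ be directed, of size at most $\lambda$, and put $d=\bigcup_{a\in D}d^a$. For $U\in d\cup\{*\}$ put $D_U=\{a\in D:U\in d^a\cup\{*\}\}$ and $B_U=\bigcup_{a\in D_U}B^a_U$. Suppose there are functions $x_U:B_U\to\Gamma$ with $x_U{\restriction}B^a_U\in X^a_U$ for all $a\in D_U$.

Then $D$ has a lower bound $c$ whose levels are $d$ and whose frames are the classes $X_U$ of the $x_U$.

*Proof.* Clauses (C1) and (C2) follow from directedness. By recursion on $U\in d\cup\{*\}$, we show that $c{\restriction}U$ belongs to $A^U$ and extends each $a{\restriction}U$ with $a\in D_U$. If $U\neq *$, we then define $w_U$.

Clause (C3) and the extension property come from earlier steps. For (C4), suppose $U'\in\mathcal S_U$ and $c{\restriction}U\in A^{U'}$. By (1), each $a{\restriction}U$ is in $A^{U'}$. So $c{\restriction}U$ forces that each $m(X^a_U)$ is a condition. Their union $m(X_U)$ is then a condition too.

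Finally, $(c{\restriction}U,1)$ forces that $\{w^a_U:a\in D_U\}$ is directed. This set of names lies in $M_U[G]$. Let $w_U$ name a lower bound, with its second component restricted to $j_U(I(X_U{\restriction}B_{U^+}))$. Each coordinate of $I(X_U{\restriction}B_{U^+})$ is covered by some promise $w^a_U$, so $w_U$ is a promise as required. ∎

We can now verify (I), in fact for every $A^\tau$. The size bound follows by counting.

If $D$ is small, the functions $x_U$ always exist. Choose a member of each $X^a_U$ and glue them, giving priority according to a well-order of $D$. Each is changed only on a small union of small sets. So $A^\tau$ is $\lambda$-directed closed.

While building a descending sequence, we can choose representatives of the frames that literally extend one another. Lemma 4.2 then gives bounds at all limits $\le\lambda$. So the intersection of $\lambda$ dense open sets is dense. In particular, any $\lambda$ members of a generic filter have a lower bound in that filter. This completes the definition of the iteration.

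**Preservation.** Let $\mu$ be regular. The tail above $\mu$ adds no $\mu$-sequences. If $\mu$ is not Mahlo, $P_{\mu+1}$ has a dense subset of size at most $\mu$. If $\mu$ is Mahlo, $P_{\mu+1}$ consists of a forcing of size $\mu$, a forcing adding no $\mu$-sequences, and a $\mu^+$-c.c. forcing of size at most $\mu^+$. In either case no larger cofinality is changed to $\mu$, and $2^\mu=\mu^+$ is preserved.

For singular $\mu$, all $\operatorname{cf}\mu$-sequences are added by a forcing of size $<\mu$, so $2^\mu=\mu^{\operatorname{cf}\mu}=\mu^+$ in the extension. Thus $P_{\kappa+1}$ preserves cofinalities and GCH.

### Sealing

For $U\in d^a$, let
$$Y^a_U=\{x{\restriction}B^a_*+u:x\in X^a_U,\ u\in X^a_*\}.$$
This is a frame with domain $B^a_*$, and stronger conditions give extensions of it. For generic $g\subseteq A^\tau$, let $Y^g_U=\bigcup\{Y^a_U:a\in g,\ U\in d^a\}$, ordered by extension of functions.

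**Lemma 4.3.** $Y^g_U$ is $\lambda^+$-c.c. in $W[g]$.

*Proof.* Let $a_0$, with $U\in d^{a_0}$, force that $\dot{\mathcal A}$ is a maximal antichain. We build a descending sequence $\langle a_\xi:\xi\le\lambda\rangle$, together with literally increasing representatives $x^\xi_{U'}$ of all its frames. At limits we take unions and use Lemma 4.2. Write $B_\xi=B^{a_\xi}_*$ and $y_\xi=x^\xi_U{\restriction}B_\xi+x^\xi_*$.

At step $\xi<\lambda$, bookkeeping supplies a function $z_\xi:B_\xi\to\Gamma$ of small support, which we extend by zero when necessary. Since $\lambda$ is inaccessible, we can arrange that every function of small support on $B_\lambda$ is some $z_\xi$.

We have $y_\xi+z_\xi\in Y^{a_\xi}_U$. By maximality, there are $a_{\xi+1}\le a_\xi$, $e_\xi$ and $y'\in Y^{a_{\xi+1}}_U$ such that $a_{\xi+1}\Vdash e_\xi\in\dot{\mathcal A}$ and $y'$ extends both $e_\xi$ and $y_\xi+z_\xi$. Extend the representatives at the levels arbitrarily, and put
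$$x^{\xi+1}_*=y'+x^{\xi+1}_U{\restriction}B_{\xi+1}+z_\xi.$$
This belongs to $X^{a_{\xi+1}}_*$ and extends $x^\xi_*$. Moreover $y_{\xi+1}+z_\xi=y'\supseteq e_\xi$.

Every member of $Y^{a_\lambda}_U$ has the form $y_\lambda+z_\xi$, and so extends some $e_\xi$. If $a_\lambda\in g$, every member of $Y^g_U$ is compatible with a member of $Y^{a_\lambda}_U$. Hence $a_\lambda$ forces $\dot{\mathcal A}=\{e_\xi:\xi<\lambda\}$. ∎

## 5. Stationary sets after stage λ

Fix $\tau$. Let $g\subseteq A^\tau$ be generic over $W$, and let $H\subseteq Q^g$ be generic over $W[g]$. Put $d^g=\bigcup_{a\in g}d^a$ and $B^g=\bigcup_{a\in g}B^a_*$. The set $d^g$ is well ordered by $\prec$.

A *chart* for $(g,H)$ is a pair $(B,h)$ such that, for some $a\in g$, $B\subseteq B^a_*$ is a base and $h=u\cdot(H{\restriction}B)$ for some $u\in X^a_*{\restriction}B$. Then $g\times h$ is $A^\tau\times Q(B)$-generic over $W$. By the chain condition of $Q^g$ and the distributivity of $A^\tau$, every subset of $\lambda$ in $W[g][H]$ lies in $W[h]$ for some chart.

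A *$U$-triple over $B$* is a triple $(a,x,r)$ with
$$a\in A^\tau,\quad U\in d^a,\quad B\subseteq B^a_*,\quad x\in X^a_U{\restriction}B,\quad r\in Q(X^a_U).$$
A *stronger* triple has the same $x$ and stronger $a$ and $r$. Given a $Q(B)$-name $\dot S$, the triple *accepts* $\dot S$ if
$$(a{\restriction}U,\ r,\ w^a_U)\Vdash\lambda\in j_U(x\cdot\dot S).$$
It *rejects* $\dot S$ if this condition forces the negation. The forcing here is $A^U*\dot Q^U*\dot{\mathbb T}^U$ over $M_U[G]$.

In an extension below this condition, $h'=x\cdot(H'{\restriction}B)$ is $Q(B)$-generic over $W$ and contains $x\cdot(r{\restriction}B)$. The embedding $j_U$ lifts to $W[h']$, and the displayed statement says that $\lambda\in j_U(\dot S^{h'})$.

The triple *fits* $(g,h)$ if $a\in g$ and $x\cdot(r{\restriction}B)\in h$. Given a chart $(B,h)$, the set $S=\dot S^h$ is *$U$-positive* if some $U$-triple over $B$ which fits $(g,h)$ accepts $\dot S$.

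**Lemma 5.1.** If a triple does not reject $\dot S$, then a stronger triple accepts $\dot S$.

*Proof.* Take $(c,r',w)\le(a{\restriction}U,r,w^a_U)$ forcing $\lambda\in j_U(x\cdot\dot S)$, with $r'\in Q(X^c_*)$. Restrict the second component of $w$ to $j_U(I(X^a_U{\restriction}B^a_{U^+}))$. By Lemma 3.1(a), the statement is still forced. Redefine $w$ to equal $w^a_U$ when $r'\notin H'$. Now apply Lemma 4.1(a). ∎

**Lemma 5.2.**

(a) Positivity does not depend on the name or on the chart.

(b) The sets that are not $U$-positive form an ideal containing $\mathrm{NS}_\lambda$.

*Proof.* If $(a,x,r)$ fits and $q\in h$, then $(a,x,r\wedge x\cdot q)$ fits and forces $q\in h'$. Taking $q$ to force an inclusion between two names, we see that positivity in a fixed chart is independent of the name and passes to supersets.

Two charts with the same base differ by a translation $z=^*0$. Replacing $\dot S$ by $z\cdot\dot S$ and $x$ by $x+z$ transfers witnesses between them. It remains to compare charts $(B,h)$ and $(B_1,h_1)$ with $B\subseteq B_1$ and $h=h_1{\restriction}B$, for a $Q(B)$-name $\dot S$. A witness over $B_1$ gives one over $B$ by restricting $x$.

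Conversely, let $(a,x,r)$ be a witness over $B$. Strengthen $a$ within $g$ so that $B_1\subseteq B^a_*$. We claim:
$$\text{some }x_1\in X^a_U{\restriction}B_1\text{ extends }x\text{ and satisfies }x_1\cdot(r{\restriction}B_1)\in h_1.\tag{2}$$

Let $q\le x\cdot(r{\restriction}B)$ in $Q(B_1)$. Start with any extension $x_1\in X^a_U{\restriction}B_1$ of $x$. For each $b\in B_1\setminus B$ occurring in $r$, change $x_1(b)$ to a value outside the small set
$$\{s(b)+s'(b):(b,s)\in\operatorname{dom}r,\ (b,s')\in\operatorname{dom}q\}.$$
This is a small change, so $x_1$ stays in its frame. Now every common coordinate of $q$ and $x_1\cdot(r{\restriction}B_1)$ has its block in $B$. Hence these conditions do not clash. Genericity of $h_1$ gives (2), and $(a,x_1,r)$ is a witness over $B_1$. This proves (a).

For (b), suppose a fitting triple $(a,x,r)$ accepts $\dot S\cup\dot T$. Let $(a_1,q)\le(a,x\cdot(r{\restriction}B))$ in $A^\tau\times Q(B)$. The triple $(a_1,x,r\wedge x\cdot q)$ cannot reject both names. By Lemma 5.1, a stronger triple $(a_2,x,r_2)$ accepts one of them. The condition $(a_2,x\cdot(r_2{\restriction}B))\le(a_1,q)$ forces that this triple fits. By density, $\dot S^h$ or $\dot T^h$ is positive.

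Finally, a nonstationary set has, in a suitable chart, a name forced to be disjoint from a club. Since $\lambda\in j_U(C)$ for every club $C\in W[h']$, no triple accepts this name. ∎

**Lemma 5.3.** A set $S\subseteq\mathrm{Reg}$ in $W[g][H]$ is stationary if and only if it is $U$-positive for some $U\in d^g$.

*Proof.* One direction is Lemma 5.2(b). For the other, suppose that $S=\dot S^h$, in a chart $(B,h)$, is positive for no $U$. Choose $(a_0,q_0)\in g\times h$, with $B\subseteq B^{a_0}_*$, forcing that $\dot S\subseteq\mathrm{Reg}$ and that no fitting triple over $B$ accepts $\dot S$. Put
$$N=\{(\nu,p):p\in Q(B),\ p\le q_0,\ p\Vdash\nu\in\dot S\}.$$
Then $b=(B,N)$ is a block and $N^h=S$. We first show:
$$\text{every triple }(a,x,r)\text{ over }B\text{ with }a\le a_0\text{ rejects }N.\tag{3}$$

Otherwise, by Lemma 5.1, some such triple accepts $N$. As $N^{h'}$ is empty unless $q_0\in h'$, we may assume $r\le x\cdot q_0$. The triple then accepts $\dot S$. But $(a,x\cdot(r{\restriction}B))\le(a_0,q_0)$ forces that it fits, a contradiction.

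For a frame $X$ whose domain contains $B$, let $X'$ be its unique extension to a frame on $\operatorname{dom}X\cup\{b\}$.

*Claim.* Work in an extension $M_U[G^*]$ where $m(X')$ is defined, and write $j=j_U$. Suppose that $m\in j(Q(X))$, that $m\le m(X)$, and that $m\Vdash\lambda\notin j(x\cdot N)$ for all $x\in X{\restriction}B$. Then the coordinatewise union $m'$ of $m$ and $m(X')$ is a condition.

Only the new coordinates $j(i)$, with $i=(b,s)$, need checking. Here $N_i=(s{\restriction}B)\cdot N$ and $s{\restriction}B\in X{\restriction}B$. Let $(\nu,p)\in j(N_i)$ with $\nu\in C_i\cup\{\lambda\}$. If $\nu=\lambda$, then $m$ clashes with $p$ by hypothesis. Otherwise choose $q\in H'\cap Q(X')$ with $\nu\in q(i)$. The condition $j(q)$ clashes with $p$, and $m'\le j(q)$. This proves the Claim.

Given $a\le a_0$, we construct $a'\le a$ with the same levels and with frames $(X^a_U)'$. By recursion on $U\in d^a\cup\{*\}$, we verify that $a'{\restriction}U\in A^U$, and then define $w^{a'}_U$ if $U\ne*$.

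Only (C4) for $a'{\restriction}U$ needs proof. Suppose $U'\in\mathcal S_U$ and $a'{\restriction}U\in A^{U'}$. Then all levels of $a{\restriction}U$ lie in $\mathcal S_{U'}$. Apply Lemma 4.1(b) to $a{\restriction}U$, followed by Lemma 4.1(a) if $U\ne*$. We obtain $c\le a$ with $c{\restriction}U'=a{\restriction}U$, whose promise at $U'$ is $(1,m(X^a_U))$. By (3), every $U'$-triple $(c,x,1)$ over $B$ rejects $N$. By the Claim, $a'{\restriction}U$ forces that $m((X^a_U)')$ is a condition, as required.

If $U\in d^a$, then (3) also applies to all $U$-triples $(a,x,1)$ over $B$. Use the Claim with $X=X^a_U{\restriction}B^a_{U^+}$ to extend $w^a_U$ to a promise $w^{a'}_U$ for $X'$. This completes the recursion.

By density, $b\in B^g$. Write $h=u\cdot(H{\restriction}B)$, and extend $u$ to a function $s$ on $B\cup\{b\}$. Then $i=(b,s)\in I^g$, and the club $C_i$ is disjoint from $N_i^H=N^h=S$. ∎

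**Lemma 5.4.** Let $U\in d^g$, and let $S\subseteq\lambda$ be in $W[g][H]$.

(a) If $S\cap\mathrm{Sing}$ is stationary, or $S$ is $U'$-positive for some $U'\prec U$, then $\lambda\setminus\mathrm{Tr}(S)$ is not $U$-positive.

(b) If $S\subseteq\mathrm{Reg}$ is $U'$-positive for no $U'\prec U$, then $\mathrm{Tr}(S)$ is not $U$-positive.

*Proof.* Take a chart $(B,h)$ with $S\in W[h]$. No bounded subsets of $\lambda$ are added over $W$, so $W[h]$ computes $\mathrm{Tr}(S)$ correctly. Let $(a,x,r)$ be any fitting $U$-triple over $B$.

By Lemma 4.1(a), the conditions $c{\restriction}U$, for $c\in g$ with $U\in d^c$, generate an $A^U$-generic filter $g'$ over $W$. By Lemma 3.1(a), further forcing gives a $Q^{g'}$-generic $H'$ over $W[g']$ with $r\in H'$ and $H'{\restriction}B=x\cdot h$. Thus $(B,h)$ is also a chart for $(g',H')$.

Force with $\mathbb T^U$ below $w^a_U$, and lift $j_U$ to $W[h]$. The target model has the same subsets of $\lambda$ as $M_U[G][g'][H']$, by the closure of $\mathbb T^U$. These are exactly the subsets of $\lambda$ in $W[g'][H']$, since the latter have names in $H(\lambda^+)^W\subseteq M_U[G]$. Therefore
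$$\lambda\in j_U(\mathrm{Tr}(S))\iff S\text{ is stationary in }W[g'][H'].\tag{4}$$

We have $d^{g'}=\{U'\in d^g:U'\prec U\}$. For such $U'$, positivity of $S$ in the chart $(B,h)$ is the same for $g$ and $g'$. Indeed, for sufficiently strong $c\in g$, the $U'$-triples $(c,x_1,r_1)$ and $(c{\restriction}U,x_1,r_1)$ accept the same names, and one fits exactly when the other does.

Now use Lemmas 5.2 and 5.3 with $\tau=U$, and Lemma 3.1(e) for the singular case. In $W[g'][H']$, the set $S$ is stationary in case (a) and nonstationary in case (b). By (4), our triple does not accept a name for $\lambda\setminus\mathrm{Tr}(S)$ in case (a), or for $\mathrm{Tr}(S)$ in case (b). ∎

**Lemma 5.5.** In $W[g][H]$, if $S_\alpha$ is $U$-positive for each $\alpha<\lambda^+$, then $S_\alpha\cap S_\beta$ is $U$-positive for some $\alpha\ne\beta$.

*Proof.* Choose charts $(B_\alpha,h_\alpha)$ with $h_\alpha=u_\alpha\cdot(H{\restriction}B_\alpha)$, names $\dot S_\alpha$, and witnesses $(a_\alpha,x_\alpha,r_\alpha)$. By (2), we can enlarge a chart without changing $r_\alpha$. So we may assume that $B_\alpha=B^{a_\alpha}_*$ and that $B_\alpha$ contains every block of $B^g$ occurring in $r_\alpha$. Put $y_\alpha=x_\alpha+u_\alpha$. Then $y_\alpha\in Y^g_U$ and $y_\alpha\cdot(r_\alpha{\restriction}B_\alpha)\in H$.

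By Lemmas 4.3 and 3.1(b), $Y^g_U\times\mathbb Q\times Q^g$ is $\lambda^+$-c.c. in $W[g]$. So $Y^g_U\times\mathbb Q$ is $\lambda^+$-c.c. in $W[g][H]$. Choose $\alpha\ne\beta$ such that $(y_\alpha,r_\alpha)$ and $(y_\beta,r_\beta)$ are compatible.

Take $a\in g$ below $a_\alpha$ and $a_\beta$, and $y\in Y^a_U$ extending $y_\alpha$ and $y_\beta$. Fix $u\in X^a_*$, and put
$$B=B^a_*,\qquad h=u\cdot(H{\restriction}B),\qquad x=y+u,\qquad r=r_\alpha\wedge r_\beta.$$
By the choice of $B_\alpha$ and $B_\beta$,
$$y\cdot(r{\restriction}B)=y_\alpha\cdot(r_\alpha{\restriction}B_\alpha)\wedge y_\beta\cdot(r_\beta{\restriction}B_\beta)\in H.$$
So $(a,x,r)$ fits $(g,h)$. In this chart, $S_\alpha$ has the name $(u{\restriction}B_\alpha+u_\alpha)\cdot\dot S_\alpha$, whose translate by $x$ is $x_\alpha\cdot\dot S_\alpha$. The triple therefore accepts this name. The same holds for $\beta$, so it accepts a name for $S_\alpha\cap S_\beta$. ∎

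**Proposition 5.6.** $P_{\kappa+1}$ forces $\mathrm{SFR}(\lambda)$ for every regular uncountable $\lambda\le\kappa$.

*Proof.* If $\lambda$ is not Mahlo in $V$, then Reg is nonstationary and there is nothing to prove. Otherwise take $\tau=\infty$. The later stages add no $\lambda^+$-sequences, so we may work in $W[g][H]$.

*Full Reflection.* This step follows [GW, Lemma 3]. For stationary $S\subseteq\mathrm{Reg}$, let $\rho(S)$ be the least $U\in d^g$ for which $S$ is $U$-positive. We claim that, for stationary $S,T\subseteq\mathrm{Reg}$,
$$S<T\iff\rho(S)\prec\rho(T).$$
If $\rho(S)\prec\rho(T)$, then by Lemma 5.4(a) the set $T\setminus\mathrm{Tr}(S)$ is positive for no $U$. It is nonstationary by Lemma 5.3. Conversely, if $S<T$, then $\mathrm{Tr}(S)$ is $\rho(T)$-positive, and Lemma 5.4(b) gives $\rho(S)\prec\rho(T)$.

Consequently $o(S)$ is the position of $\rho(S)$ in the range of $\rho$. If instead $S\cap\mathrm{Sing}$ is stationary, then $\mathrm{Reg}\setminus\mathrm{Tr}(S)$ is nonstationary by Lemmas 5.4(a) and 5.3. Full Reflection follows.

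*Canonical sets.* Fix $U$ in the range of $\rho$. Call a subset of Reg *$U$-pure* if it is positive for $U$ and for no other level. Stationary subsets of a $U$-pure set are $U$-pure. By Lemma 5.4, $S\setminus\mathrm{Tr}(S)$ is $\rho(S)$-pure for every stationary $S\subseteq\mathrm{Reg}$.

Take a maximal family of $U$-pure sets with pairwise nonstationary intersections. By Lemma 5.5 it has size at most $\lambda$. Let $E$ be its diagonal union.

If $S\subseteq E$ is stationary, Fodor's lemma shows that $S\setminus\mathrm{Tr}(S)$ has stationary intersection with a member of the family. Hence $\rho(S)=U$. Conversely, if $\rho(S)=U$, then maximality, applied to $S\setminus\mathrm{Tr}(S)$, shows that $S\cap E$ is stationary. So $E$ is canonical of the order corresponding to $U$.

*Saturation.* Every stationary subset of $E$ is $U$-positive. By Lemma 5.5, $\mathrm{NS}_\lambda{\restriction}E$ is $\lambda^+$-saturated. ∎

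## 6. Preserving large cardinals

Let $j:V\to M$ repeat $\mathcal S$. Let $G*g*H$ be $P_{\kappa+1}$-generic, and put $W=V[G]$ and $V^*=W[g][H]$. By the absoluteness argument following (C4), $M[G]$ computes the same stage $\kappa$ as $W$. So $j(P_\kappa)=P_{\kappa+1}*\dot R$. Define $m(X)$ for $j$ as in §4.

**Lemma 6.1.** For every $a\in A_\kappa$, the condition $(a,1,1)$ forces in $j(P_\kappa)/G$, over $M[G]$, that $m(X^a_*)$ is a condition.

*Proof.* Suppose $a$ is a counterexample. By the $\kappa$-c.c., there is a sequence $\vec U\in V$ of length $\le\kappa$ from $\mathcal S(\kappa)$ whose range covers $d^a$. Each $w^a_U$ is the $G$-value of a name $[f_U]_U$, with $f_U\in H(\kappa^+)^V$.

Let $c\in H(\kappa^+)^W$ list the positions of the levels of $a$ in $\vec U$, the frames of $a$, the functions $f_U$, and an enumeration of $I(X^a_*)$. Then $a$ is computed from $c$, $\vec U$ and $G$. The computation gives the same result in $M[G]$ and in every $M_U[G]$ with $\vec U\in M_U$.

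Choose a name $\dot c\in H(\kappa^+)^V$ for $c$, coded by a set $z\subseteq\kappa$. Both $\dot c$ and $j(\dot c)$ are definable from $\kappa$ and $j(z)$, and together they determine the name for $m(X^a_*)$.

Some $p\in G$ forces over $M$ that the object computed from $\dot c$ and $\vec U$ belongs to the first factor of stage $\kappa$ and is a counterexample. This is a first-order assertion in $M$ about $(\kappa,\vec U)$, with parameters $j(z)$, $j(p)=p$, $j(P_\kappa)$ and $j(\mathcal S{\restriction}\kappa)$. It therefore has the form $(\kappa,\vec U)\in j(Z)$, where $Z\subseteq V_\kappa$ is defined by the same formula in $V$.

By (R), the corresponding assertion holds in $M_U$ for some $U\in\mathcal S(\kappa)$. Since $p\in G$, we get that $a\in A^U$ and that $(a,1,1)$ does not force $m(X^a_*)$ to be a condition in $j_U(P_\kappa)/G$. This contradicts (C4). ∎

The next proof uses increasing master conditions as in [JWi, Lemma 4.3]. It groups dense sets as in an argument of Zapletal [GW, Lemma 5].

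**Lemma 6.2.** Suppose in addition that
$$M=\{j(f)(s):f:V_\kappa\to V,\ s\in\Sigma\},$$
where $\Sigma\in M$ and $|\Sigma|^M\le\gamma$ for an $M$-cardinal $\gamma$ with $\kappa\le\gamma<j(\kappa)$. Suppose $M$ has no Mahlo cardinal in $(\kappa,\gamma]$. Then $j$ lifts, inside $V^*$, to an embedding with domain $V^*$.

*Proof.* The model $M[G][g][H]$ is closed under $\kappa$-sequences in $V^*$. The $\gamma$-high part of $R$ is dense and $\gamma^+$-closed in that model, so it is $\kappa^+$-closed in $V^*$.

Each dense open subset of $R$ has a name $j(f)(s)$ with $f:V_\kappa\to H(\kappa^+)$ and $s\in\Sigma$. There are $\kappa^+$ such functions $f$. For fixed $f$, the dense open sets named in this way have dense intersection. We can therefore build an $R$-generic filter in $V^*$, and lift to $j:W\to M[G^*]$.

Any $\kappa$ dense open subsets of $A_\kappa$ have dense intersection. So $j[g]$ generates a $j(A_\kappa)$-generic filter $g^*$, and we lift to $j:W[g]\to M[G^*][g^*]$.

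In $W[g]$, enumerate as $\langle f_\alpha:\alpha<\kappa^+\rangle$ the functions from $(V_\kappa)^V$ to maximal antichains of $Q^g$. Choose a descending sequence $\langle a_\alpha:\alpha<\kappa^+\rangle$ generating $g$, such that all values of $f_\alpha$ are contained in $Q(X_\alpha)$, where $X_\alpha=X^{a_\alpha}_*$.

We build descending $\kappa$-high conditions $m_\alpha\in j(Q(X_\alpha))$ with $m_\alpha\le m(X_\alpha)$. At step $\alpha$, let $m$ be the greatest lower bound of the earlier conditions. By Lemma 6.1, $m(X_\alpha)$ is a condition. It does not clash with $m$: if $j(i)\in\operatorname{dom}m$, then $i\in I(X_\beta)$ for some $\beta<\alpha$, so the value of $m$ at $j(i)$ end-extends $C_i\cup\{\kappa\}$.

By Lemma 3.1(c) at $j(\kappa)$, we can extend $m\wedge m(X_\alpha)$ to a $\kappa$-high $m_\alpha\in j(Q(X_\alpha))$ lying below a member of $j(f_\alpha)(s)$ for every $s\in\Sigma$.

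The conditions $m_\alpha$ generate a $j(Q^g)$-generic filter over $M[G^*][g^*]$ which contains $j[H]$. So $j$ lifts. ∎

**Proof of Theorem A.** Take the system and embedding of Lemma 2.1. The iteration preserves cofinalities and GCH, and Proposition 5.6 gives SFR. Lemma 6.2, with $\Sigma=\{\kappa\}$ and $\gamma=\kappa$, shows that $\kappa$ remains measurable. ∎

**Proof of Theorem C.** Above $\kappa$, SFR is vacuous. Fix $\mathcal S{\restriction}\kappa$ as in Lemma 2.2. In each case below we consider embeddings $j$ for a proper class of cardinals $\gamma$. There are only set many possible values of $j(\mathcal S{\restriction}\kappa)(\kappa)$. Let $\mathcal S(\kappa)$ be a value that occurs for unboundedly many $\gamma$. The corresponding embeddings repeat $\mathcal S$, and by Proposition 5.6 it remains only to lift them.

*Strong case.* Let $\gamma=|V_\gamma|$ have cofinality greater than $\kappa$. Let $j$ be a $\gamma$-strong extender embedding generated by $\Sigma=V_\gamma$. Then ${}^\kappa M\subseteq M$, and Lemma 6.2 applies. As $(V^*)_\gamma\subseteq M[G][g][H]$, the lift is $\gamma$-strong.

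*Supercompact case.* Let $\gamma\ge\kappa^{++}$ be regular, and let $j$ come from a normal fine measure on $P_\kappa(\gamma)$. Then $|j(\kappa^{++})|=\gamma^+$, and $M[G][g][H]$ is closed under $\gamma$-sequences in $V^*$.

In turn, each of $R$, $j(A_\kappa)$ and $j(Q^g)$ has a dense $\gamma^+$-closed subset, and has at most $j(\kappa^{++})$ dense subsets in the relevant extension of $M$. So we can build generics for them in $V^*$ below any prescribed conditions.

For $j(A_\kappa)$, start below a lower bound of $j[g]$. One exists by $j(\kappa)$-directed closure. For $j(Q^g)$, start below $\bigcup_{a\in g}m(X^a_*)$. This has size at most $\kappa^+<j(\kappa)$, is a condition by Lemma 6.1, and lies below all of $j[H]$. The resulting lift witnesses that $\kappa$ is $\gamma$-supercompact. ∎

## 7. Proof of Theorem B

Theorem A gives the consistency of (2) from that of (1). Statement (2) implies (3), because saturated ideals are precipitous and every stationary subset of Reg has stationary intersection with a canonical set.

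Assume (3). If some inner model has a cardinal $\nu$ of Mitchell order $\nu^{++}$, then some inner model satisfies (1), by the counting argument in [JWi, §1]. So assume there is no such model. We use the following facts about Mitchell's core model $K$ under this assumption [M1, M2].

- $K$ satisfies GCH, its normal measures form a coherent sequence $\langle U^\nu_\delta\rangle$, and it is unchanged by set forcing.
- Let $i:V\to N$ be an elementary embedding into a transitive class, defined in $V$ or in a set-generic extension. Then $i{\restriction}K:K\to K^N$ is a normal iterated ultrapower of $K$.

In particular, if $i$ has critical point $\kappa$, there is $\delta$ with
$$U^\kappa_\delta=\{X\in P(\kappa)\cap K:\kappa\in i(X)\}.$$
Moreover $P(\kappa)\cap K^N=P(\kappa)\cap K$, and the sequence of $K^N$ at $\kappa$ is $\langle U^\kappa_\beta:\beta<\delta\rangle$.

Let $D$ be a normal measure on $\kappa$, with ultrapower $M$. Then $D\cap K=U^\kappa_\theta$ for some $\theta$.

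The ideal $\mathrm{NS}_\kappa{\restriction}\mathrm{Reg}$ is the same in $M$ and $V$, and it is precipitous in $M$. Indeed, every positive set belongs to a $V$-generic ultrafilter. That ultrafilter is also $M$-generic, and the ultrapower of $M$ by it embeds into the well-founded ultrapower of $V$. So no condition forces ill-foundedness over $M$.

Let $X\in U^\kappa_\theta$. Then $X\cap\mathrm{Reg}\in D$ is stationary. Forcing over $M$ below this set gives a generic embedding $i$ of $M$ with critical point $\kappa$ and $\kappa\in i(X)$. By the facts above, applied in $M$, the set $X$ belongs to a measure on the sequence of $K^M$ at $\kappa$. That is, $X\in U^\kappa_\beta$ for some $\beta<\theta$. Hence $\theta$ is a repeat point in $K$. ∎
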